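\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}
\def\R{\mathbb R}
\def\ve{\varepsilon}
\def\vf{\varphi}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Geometric finiteness and essential spectrum]
{Geometric finiteness and the essential spectrum of elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The essential spectrum of an elliptic operator over a geometrically finite orbifold is contained in that of its lift to the universal covering, under a growth condition of optimal rate. This covers all Laplace type operators whose lift is bounded from below and uniform operators of any order, and it characterizes geometric finiteness.
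\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a Hadamard manifold of dimension $m$ with sectional curvature between $-b^2$ and $-a^2$, where $0<a\le b$. Let $\Gamma$ be a discrete group of isometries of $X$ and $p\colon X\to O=\Gamma\backslash X$ the projection. By an \emph{operator} we mean a formally self-adjoint elliptic differential operator $A$ with smooth coefficients on a Riemannian vector bundle $E$ over $O$. We write $\sigma_A$ for its principal symbol and keep the names $A$ and $E$ for the lifts to $X$. We call $A$ \emph{essentially self-adjoint} if it is so on compactly supported smooth sections, both over $O$ and over $X$. The bottoms of spectrum and essential spectrum are denoted by $\lambda_0$ and $\lambda_{\ess}$. This article is about the inclusion
\begin{equation}\label{star}\tag{$*$}
 \spec_{\ess}(A,O)\subseteq\spec_{\ess}(A,X).
\end{equation}

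For geometrically finite $O$, Ballmann and Polymerakis \cite[Theorems C and D]{BP} proved \eqref{star} in two cases. In the first, $A$ has order one and $\sigma_A$ is bounded. In the second, $A=\Delta+B$ is of Laplace type, that is, $\Delta=\nabla^*\nabla$ for a metric connection and $B$ has order at most one. Here they assume that $\sigma_B$ is bounded, that the potential of $B$ is bounded from below, and that the covariant derivative of the curvature tensor of $O$ is bounded. For general Laplace type operators bounded from below over $X$, they compare only the bottoms of the essential spectra \cite[Theorem B]{BP}.

We remove the hypothesis on the curvature tensor, admit operators of any order, and replace the bounds on the coefficients by a growth condition. We then show that the rate of growth is optimal and that the resulting theorem holds for no other orbifolds.

\subsection{Main results}
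As in \cite{BP}, an operator is \emph{uniform} if its lift is invariant under a group of orthogonal automorphisms of $E$ which covers a cocompact group of isometries of $X$. Fix $x_0\in X$ and regard $r=d(\cdot,\Gamma x_0)$ also as a function on $O$. We consider three types of operators and attach to each a non-decreasing function $\nu_A\ge1$, the \emph{speed} of $A$.
\begin{enumerate}
\item[(I)] $A$ has order one, and $\nu_A(t)=1+\sup_{r<t}|\sigma_A|$.
\item[(II)] $A$ has order two, $\sigma_A$ is bounded, and $\nu_A(t)$ is the least $\nu\in[1,\infty]$ such that $\la Au,u\ra\ge-\nu^2\|u\|^2$ for all $u\in C^\infty_c(\{r<t\},E)$.
\item[(III)] $A=A_0+V$, where $A_0$ is uniform of any order $k\ge1$ and $V$ has order zero, and $\nu_A(t)=(1+\sup_{r<t}|V|)^{1-1/k}$.
\end{enumerate}
A hypothesis on the speed means that $A$ satisfies it as an operator of at least one of these types.

\begin{theo}\label{main}
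Let $O$ be geometrically finite and $A$ be essentially self-adjoint with $\nu_A(t)=o(e^{at})$ as $t\to\infty$. Then
\[\spec_{\ess}(A,O)\subseteq\spec_{\ess}(A,X).\]
\end{theo}

This applies, for instance, to essentially self-adjoint Schr\"odinger operators $\Delta+V$ with $V\ge-o(e^{2ar})$. Two other cases need no hypothesis on self-adjointness.

\begin{coro}\label{cor}
Let $O$ be geometrically finite. Let $A$ be of Laplace type and bounded from below over $X$, or uniform of any order. Then $A$ is essentially self-adjoint and satisfies \eqref{star}. If $A$ is uniform and $O$ has infinite volume, then $\spec_{\ess}(A,O)=\spec(A,X)$.
\end{coro}

Theorem \ref{main} has a converse, for which much slower operators suffice.

\begin{theo}\label{converse}
Let $\omega\colon\R\to[1,\infty)$ be continuous and non-decreasing with $\int_0^\infty dt/\omega(t)<\infty$. If $O$ is not geometrically finite, then there is an essentially self-adjoint operator $A$ of order one with $|\sigma_A|\le\omega(r)$ and
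\[0\in\spec_{\ess}(A,O)\setminus\spec(A,X).\]
Hence $O$ is geometrically finite if and only if \eqref{star} holds for all essentially self-adjoint operators of speed $o(e^{at})$.
\end{theo}

For types (I) and (II), the condition $o(e^{at})$ cannot be relaxed to a bound $Ce^{at}$, even for convex cocompact manifolds of constant curvature $-1$.

\begin{theo}\label{sharp}
Let $\Sigma$ be a closed oriented hyperbolic surface and $O=\R\times\Sigma$ with the hyperbolic metric $dt^2+\cosh^2(t)g_\Sigma$. Then $\spec_{\ess}(A,O)\not\subseteq\spec(A,X)$ for some essentially self-adjoint operator $A$ of each of the following kinds:
\begin{enumerate}
\item $A$ has order one and $|\sigma_A|\le Ce^{r}$;
\item $A=\Delta+V$ on the trivial bundle of rank two and $V\ge-Ce^{2r}$.
\end{enumerate}
\end{theo}

We do not know whether the rate for type (III) is optimal.

\subsection{Beyond geometric finiteness}
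The operators in \cite[Theorems C and D]{BP}, among them Hodge-Laplacians and Dirac operators, have bounded speed. For bounded speed, \eqref{star} holds over a larger class of orbifolds, which we also determine.

Let $\Gamma_R(x)$ be the group generated by the $\gamma\in\Gamma$ with $d(x,\gamma x)<R$. We say that $O$ is \emph{elementary at infinity} if, for each $R$, the group $\Gamma_R(x)$ is elementary whenever $r(x)$ is sufficiently large.

We use Yu's \emph{property A} in the form of metric sparsification \cite{CTWY}: there is $c>0$ such that, for each $R$, there is $S$ with the following property. For every finitely supported measure $\mu$ on $O$, there are sets $Y_j\subseteq\supp\mu$ of diameter at most $S$ and mutual distance at least $R$ with $\sum\mu(Y_j)\ge c\mu(O)$. By \cite{BNSWW,Sa}, this is equivalent to the usual property A of a net in $O$. It follows at once from finite asymptotic dimension.

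\begin{theo}\label{bounded}
The following are equivalent:
\begin{enumerate}
\item \eqref{star} holds for all essentially self-adjoint operators of bounded speed;
\item $\lambda_{\ess}(\Delta+V,O)\ge\lambda_0(\Delta+V,X)$ for all Schr\"odinger operators on functions with bounded $V\in C^\infty(O,\R)$;
\item $O$ is elementary at infinity and has property A.
\end{enumerate}
\end{theo}

\begin{exa}
Remove from the Poincar\'e disc infinitely many points $z_n$ with $\inf_{k\ne n}d(z_n,z_k)\to\infty$, and give the complement $O$ its complete hyperbolic metric. By the Schwarz lemma, the loops of length less than $R$ at $z\in O$ lie in the Poincar\'e ball of radius $R$ about $z$. This ball contains at most one $z_n$ if $|z|$ is close to $1$. Deep in a cusp, these loops also generate a cyclic group. Hence $O$ is elementary at infinity. Being planar, it has finite asymptotic dimension \cite{JL}. Thus Theorem \ref{bounded} applies, although $\Gamma$ is infinitely generated.
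\end{exa}

\subsection{Earlier work and comments}
Before \cite{BP}, essential spectra of Laplacians over geometrically finite manifolds were studied by Mazzeo and Phillips \cite{MP}, Hamenst\"adt \cite{Ha}, and Li \cite{Li}. Bunke and Olbrich \cite{BO} treat locally invariant operators over convex cocompact quotients of symmetric spaces of rank one.

We take from \cite{BP} the covering of $O$ in Section \ref{secfin} and the plan of localizing approximate eigensections and lifting them by amenability. The lifting is due to Polymerakis \cite{Po} and goes back to Brooks \cite{Br}. The difference is that we estimate commutators only against solutions of an auxiliary equation, found by the duality argument familiar from H\"ormander's $L^2$-method. In order two, no bounds on second derivatives of cutoff functions are then needed.

The geometric input for Theorem \ref{converse} is in the spirit of the escaping closed geodesics of Bonahon and of Kapovich and Liu \cite{KL}, with lengths weighted as in Floyd's completion. Property A is known to govern the description of essential spectra by limit operators; see \cite{Ge,RW}. The passage from F\o lner sets to sparsification in Section \ref{secbdd} follows \cite{BNSWW}.

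\subsection{Structure of the article}
Section \ref{secpre} collects tools, and Section \ref{seccut} contains the localization argument. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{secfin}. Theorems \ref{converse}, \ref{bounded}, and \ref{sharp} are proved in Sections \ref{secinf}, \ref{secbdd}, and \ref{seccrit}.

\section{Preliminaries and terminology}\label{secpre}

We complexify $E$ and identify sections over $O$ with $\Gamma$-invariant sections over $X$. Norms and products of sections are those of $L^2$, and $\|\cdot\|_D$ is the norm over $D$. The open $R$-neighborhood of $Y$ is $U_R(Y)$. The positive constants $c$ and $C$ may change from line to line.

Let $A$ be essentially self-adjoint. By the decomposition principle, $\lambda$ belongs to $\spec_{\ess}(A,O)$ if and only if it has a \emph{Weyl sequence}: sections $u_n\in C^\infty_c(O,E)$ of norm one with $\|(A-\lambda)u_n\|\to0$ whose supports eventually leave every compact set. The same holds over $X$.

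\subsection{Elementary groups and sets}
Let $X_c$ be the union of $X$ and its ideal boundary, and $\Lambda$ the limit set of $\Gamma$. We use the following facts from \cite{Bo}. A discrete group is \emph{elementary} if its limit set has $0$, $1$, or $2$ points; it is then finite, parabolic, or loxodromic, respectively. This happens if and only if the group is virtually nilpotent, so elementary groups are amenable. A discrete group which fixes a point of $X_c$ is elementary. A non-elementary one contains hyperbolic elements with different axes.

A point $\xi\in\Lambda$ is \emph{conical} if $r$ does not tend to infinity along rays to $\xi$. It is \emph{bounded parabolic} if its stabilizer is parabolic and acts cocompactly on $\Lambda\setminus\{\xi\}$. The orbifold $O$ is geometrically finite if and only if every limit point is of one of these two kinds.

We call an open set $D\subseteq O$ \emph{elementary} if every component of $p^{-1}(D)$ has an elementary stabilizer. Open subsets and disjoint unions of elementary sets are elementary. The ball $B(p(x),R)$ is elementary if $\Gamma_{2R}(x)$ is, since this group is the stabilizer of the component through $x$. The next lemma is the orbifold form of the lifting argument of \cite{Po}.

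\begin{lem}\label{lift}
Let $D$ be elementary. If $\|(A-\lambda)u\|\ge\delta\|u\|$ holds on $C^\infty_c(p^{-1}(D),E)$, then it holds on $C^\infty_c(D,E)$.
\end{lem}

\begin{proof}
We may assume that $D=G\backslash\tilde D$, where $\tilde D$ is a component of $p^{-1}(D)$ and $G$ is amenable. Lift $u\in C^\infty_c(D,E)$ to $\tilde u$ on $\tilde D$. Choose $0\le\chi\in C^\infty_c(\tilde D)$ whose translates $\chi_g$, $g\in G$, have sum one near $\supp\tilde u$. Let $S$ be the finite set of $g$ for which $\supp\chi_g$ meets $\supp\chi$.

For finite $F\subseteq G$, put $u_F=\sum_{g\in F}\chi_g\tilde u$. Near $\supp\chi_g$, we have $u_F=\tilde u$ if $gS\subseteq F$ and $u_F=0$ if $gS\cap F=\emptyset$. Along a F\o lner sequence, the number of remaining $g$ is $o(|F|)$. Moreover, $u_F$ and $Au_F$ are pointwise bounded independently of $F$. Integrating against the $\chi_g$ and summing, we get $\|u_F\|^2/|F|\to\|u\|^2$ and $\|(A-\lambda)u_F\|^2/|F|\to\|(A-\lambda)u\|^2$.
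\end{proof}

\subsection{Free subgroups}
The following combines results of Breuillard--Fujiwara and Dey--Kapovich--Liu.

\begin{lem}\label{tits}
There is $N=N(m,a,b)$ such that, if a finite symmetric set $S\subseteq\Gamma$ containing $1$ generates a non-elementary group, then $S^N$ contains a basis of a free group of rank two.
\end{lem}

\begin{proof}
Let $L(S)=\inf_x\max_{s\in S}d(x,sx)$. The Margulis lemma gives $L(S)\ge c(m,a,b)$. By \cite[Lemma 1.7 and Theorem 1.4]{BF}, $L(S^n)\ge\sqrt nL(S)/2$, and $S^{2n}$ contains a hyperbolic element $f$ as soon as $L(S^n)$ exceeds a constant depending on $a$. Some $s\in S$ does not preserve the axis of $f$, so $f$ and $sfs^{-1}$ generate a non-elementary group. By \cite[Theorem 1.1]{DKL}, a non-elementary discrete group with two non-elliptic generators contains a basis of a free group of rank two whose word lengths are bounded in terms of $m$ and $b/a$.
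\end{proof}

\subsection{Weighted Poincar\'e inequalities}
We use two families of weights $k_z$ on $X$, where $z\in X$.
\begin{enumerate}
\item[(a)] $k_z=\theta(d(z,\cdot))$, where $\theta$ is smooth and non-increasing, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$.
\item[(b)] $k_z=e^{-2h_z}$, where $h_z=s(1+d(z,\cdot)^2)^{1/2}$.
\end{enumerate}
In (b), $|\nabla h_z|\le s$, and $|\nabla^2h_z|\le Cs$ by Hessian comparison. Outside $B(z,1)$, we have $|\nabla h_z|^2\ge s^2/2$. Fix $s>(m-1)b$ so large that $|\nabla h_z|^2+\Delta h_z\ge1$ there. For both families, $c\le\int_{B(z,1)}k_z\le\int_Xk_z\le C$. Given a real $f\in C^\infty_c(X)$, let $F(z)$ be its mean over $B(z,1)$ and put $e(z)=\int_X|\nabla f|^2k_z$.

\begin{lem}\label{poin}
Let $R=1$ in case (a) and $R>0$ be arbitrary in case (b). Then, with constants independent of $f$ and $z$,
\[\int_Xf^2k_z\le C\big(F(z)^2+e(z)\big),\qquad
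|F(z')-F(z)|^2\le C_R\,e(z)\quad\text{if $d(z,z')\le R$.}\]
\end{lem}

\begin{proof}
Put $u=f-F(z)$. Since $k_z\ge c_R$ on $B(z,R+1)$, it suffices to show $\int u^2k_z\le Ce(z)$. The maps $\exp_z$ are uniformly bi-Lipschitz on balls of radius $3$. Hence $\int_{B(z,t)}u^2\le C\int_{B(z,t)}|\nabla f|^2$ for $1\le t\le3$. In case (a), integrate this against $-\theta'(t)dt$. In case (b), combine it for $t=1$ with
\[0\le\int|\nabla u-u\nabla h_z|^2k_z=e(z)-\int(|\nabla h_z|^2+\Delta h_z)u^2k_z.\qedhere\]
\end{proof}

\section{Cutoff functions and commutators}\label{seccut}

Fix a smooth $\vartheta\ge0$ with support in $[0,1/4)$ which equals $1$ near $0$. For a locally bounded measurable function $\psi$ on $O$, put
\[\hat\psi(x)=\frac{\int_X\vartheta(d(x,y))\psi(y)\,dy}{\int_X\vartheta(d(x,y))\,dy},
\qquad\osc\psi(x)=\sup_{d(x,y)<1}|\psi(y)-\psi(x)|.\]
Then $\hat\psi$ is a smooth function on $O$. Subtracting the constant $\psi(x)$ from $\psi$ and differentiating the kernel, we get
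\begin{equation}\label{moll}
|\nabla^j\hat\psi|\le C_j\osc\psi
\end{equation}
for $j=1$, by volume comparison. If the isometry group of $X$ is cocompact, as it is for type (III), then \eqref{moll} holds for all $j\ge1$, because the kernel is invariant under isometries.

If $A$ has order two and $\zeta$ is a real function, then $[[A,\zeta],\zeta]=2\sigma_A(d\zeta)$, where $\sigma_\Delta(\alpha)=-|\alpha|^2$. For compactly supported $\zeta u$, this gives the usual localization formula
\begin{equation}\label{ims}
\la A(\zeta u),\zeta u\ra=\re\la Au,\zeta^2u\ra-\la\sigma_A(d\zeta)u,u\ra.
\end{equation}
Write $\|u\|_{A,D}^2=\|u\|_D^2+\|Au\|_D^2$.

\begin{lem}\label{comm}
Let $A$ be of type (I), (II), or (III). Let $\psi\colon O\to[0,1]$ be continuous, $\vf=\hat\psi$, and $u\in C^\infty(O,E)$. Assume that $Z=\supp\vf\cap\supp u$ is compact and that $\nu_A(r+2)\osc\psi\le\ve$ on $D=U_1(Z)$, where $\nu_A$ is finite and $\ve>0$. Then
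\[|\la[A,\vf]u,v\ra|\le C\ve\|u\|_{A,D}\|v\|_{A,D}\]
for all $v\in C^\infty(D,E)$, where $C$ is independent of $\psi,u,v,\ve$.
\end{lem}

\begin{proof}
Put $B=[A,\vf]$. Then $Bu$ is supported in $Z$. For type (I), $B=\sigma_A(d\vf)$, and \eqref{moll} gives the claim.

\emph{Type (II).} For integers $j\ge0$, let $D_j=D\cap\{|r-j|<1\}$ and $\nu_j=\nu_A(j+1)$. On $D_j$, we have $|d\vf|\le C\ve/\nu_j$. Since
\[e^{-it\vf}Ae^{it\vf}=A+itB-t^2\sigma_A(d\vf),\]
the definition of $\nu_j$, applied to $e^{it\vf}w$ with $w\in C^\infty_c(D_j,E)$ and $t\in\R$, yields
\[0\le\la Aw,w\ra+\nu_j^2\|w\|^2+t\la iBw,w\ra+Ct^2\ve^2\nu_j^{-2}\|w\|^2.\]
Taking $t=\pm\nu_j^2/\ve$, we get $|\la Bw,w\ra|\le C\ve N_j(w)$, where
\[N_j(w)=\nu_j^{-2}\la Aw,w\ra+2\|w\|^2\ge\|w\|^2.\]
As $iB$ is symmetric, polarization gives
\begin{equation}\label{polar}
|\la Bw,w'\ra|\le C\ve N_j(w)^{1/2}N_j(w')^{1/2}
\quad\text{for $w,w'\in C^\infty_c(D_j,E)$.}
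\end{equation}

Let $\eta$ be the smoothing of the indicator function of $U_{1/2}(Z)$. Choose a real $\chi\in C^\infty_c(-3/4,3/4)$ whose integer translates have squares summing to one. The functions $\zeta_j=\eta\,\chi(\hat r-j)\in C^\infty_c(D_j)$ have uniformly bounded gradients, and $\sum\zeta_j^2=1$ near $Z$. Since $B$ has order at most one and $\sum\zeta_jd\zeta_j=0$ near $Z$, we have
\[\la Bu,v\ra=\sum_j\la B(\zeta_ju),\zeta_jv\ra.\]
By \eqref{ims}, $N_j(\zeta_ju)\le C\|u\|_{A,D_j}^2$, and likewise for $v$. Each point lies in at most two $D_j$, so \eqref{polar} and the Cauchy--Schwarz inequality give the claim.

\emph{Type (III).} For $x\in X$, let $U=B(x,1/4)$ and $U'=B(x,1/2)$. The operator $B=[A_0,\vf]$ has order at most $k-1$. Interpolation and the interior elliptic estimate give
\[\|Bu\|_U\le C\max_{1\le j\le k}\sup_U|\nabla^j\vf|\cdot
(\|A_0u\|_{U'}+\|u\|_{U'})^{1-1/k}\|u\|_{U'}^{1/k}.\]
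This holds for arbitrary smooth $\vf$ and $u$ over $X$, with one constant for all $x$ in a given compact set. Since $A_0$ is uniform, one constant works for all $x\in X$. Now use $A_0u=Au-Vu$ and \eqref{moll}. If $p(U)$ meets $Z$, then $p(U')\subseteq D$, and we obtain $\|Bu\|_U^2\le C\ve^2\|u\|^2_{A,U'}$. Otherwise $Bu=0$ on $U$. Integrating over $p(x)\in O$ and using Fubini's theorem and volume comparison in $X$, we conclude that $\|Bu\|\le C\ve\|u\|_{A,D}$.
\end{proof}

\begin{prop}\label{key}
Let $A$ be essentially self-adjoint of finite speed and $(u_n)$ be a Weyl sequence for $\lambda$ over $O$. Let $\psi_n\colon O\to[0,1]$ be continuous and $D_n=U_1(\supp\hat\psi_n\cap\supp u_n)$. Assume that the $D_n$ are elementary and that
\[\inf_n\|\hat\psi_nu_n\|>0,\qquad\sup_{D_n}\nu_A(r+2)\osc\psi_n\to0.\]
Then $\lambda\in\spec_{\ess}(A,X)$.
\end{prop}

\begin{proof}
Suppose not. Then there are $\delta>0$ and a compact $K\subseteq X$ such that $\|(A-\lambda)w\|\ge\delta\|w\|$ on $C^\infty_c(X\setminus K,E)$. For large $n$, the set $D_n$ misses $p(K)$, and the same estimate holds on $C^\infty_c(D_n,E)$, by Lemma \ref{lift}.

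Put $w_n=\hat\psi_nu_n$. The functional $(A-\lambda)w\mapsto\la w,w_n\ra$, $w\in C^\infty_c(D_n,E)$, is well defined and has norm at most $1/\delta$. It is represented by some $v_n\in L^2(D_n,E)$ with $\|v_n\|\le1/\delta$. Then $(A-\lambda)v_n=w_n$ on $D_n$, so $v_n$ is smooth and $\|v_n\|_{A,D_n}\le C$. Taking $w=w_n$, we get
\[\|w_n\|^2=\la\hat\psi_n(A-\lambda)u_n,v_n\ra+\la[A,\hat\psi_n]u_n,v_n\ra.\]
The right side tends to zero by Lemma \ref{comm}, a contradiction.
\end{proof}

\section{Geometrically finite orbifolds}\label{secfin}

\begin{lem}\label{pu}
If $O$ is geometrically finite, there is a finite continuous partition of unity $f_1,\dots,f_l$ on $O$ such that the sets $\{f_i>0\}$ are elementary and $\osc f_i\le Ce^{-ar}$.
\end{lem}

\begin{proof}
If $\Gamma$ is elementary, take $f_1=1$. Otherwise let $H\subseteq X$ be the convex hull of $\Lambda$ and $\pi\colon O\to\Gamma\backslash H$ the map induced by the nearest point projection. By \cite[Section 3.1]{BP}, the core $\Gamma\backslash H$ is covered by finitely many open sets $V_i$, namely small balls and pairwise disjoint Margulis regions of cusps. Each $p^{-1}(V_i)$ is a disjoint union of translates of an open set with finite or parabolic stabilizer. The projection is equivariant, so $\pi^{-1}(V_i)$ is elementary.

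Choose smooth $h_i\ge0$, supported in $V_i$, with sum one on the core, and put $f_i=h_i\circ\pi$. On the core, the $h_i$ are locally constant outside a compact set $K$. Hence the $f_i$ are locally constant outside $\pi^{-1}(K)$. Over $\pi^{-1}(K)$, we have $d(\cdot,H)\ge r-C$. Finally, the pointwise Lipschitz constant of the projection at $x$ is at most $1/\cosh(a\,d(x,H))$; see \cite[Section 3.2]{BP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\psi_i=\min\{1,\max\{0,4lf_i-1\}\}$. Outside a compact set, $\osc f_i<1/(8l)$ for all $i$. This has two consequences for points $x$ with $r(x)$ large. If $f_i(x)\ge1/l$, then $\hat\psi_i(x)=1$. If $x\in\supp\hat\psi_i$, then $f_i>0$ on $B(x,1)$.

Let $(u_n)$ be a Weyl sequence for $\lambda\in\spec_{\ess}(A,O)$. By the first consequence, there is an $i$ with $\|\hat\psi_iu_n\|^2\ge1/l$ along a subsequence. By the second, $U_1(\supp\hat\psi_i\cap\supp u_n)$ is elementary for large $n$. Moreover,
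\[\nu_A(r+2)\osc\psi_i\le C\nu_A(r+2)e^{-ar}\to0\quad\text{as $r\to\infty$.}\]
Hence Proposition \ref{key} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A Laplace type operator which is bounded from below over $X$ is bounded from below over $O$ and essentially self-adjoint, by \cite[Theorem B]{BP} and the discussion preceding it. Thus it is of type (II) with bounded speed.

A uniform operator is of type (III) with $\nu_A=1$. Let $u\in L^2(O,E)$ solve $Au=\pm iu$; then $u$ is smooth. Choose compactly supported $1/n$-Lipschitz functions $\psi_n$ with values in $[0,1]$ which tend to $1$. By Lemma \ref{comm},
\begin{equation}\label{esa}
2\int\hat\psi_n|u|^2=|\la[A,\hat\psi_n]u,u\ra|\to0,
\end{equation}
so $u=0$. The same argument applies over $X$, and $A$ is essentially self-adjoint.

In both cases, Theorem \ref{main} gives \eqref{star}. If the volume is infinite, the domain of discontinuity of $\Gamma$ is not empty. For uniform $A$, we then have $\spec(A,X)\subseteq\spec_{\ess}(A,O)$ by \cite[Proposition A]{BP}.
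\end{proof}

\section{Geometrically infinite orbifolds}\label{secinf}

\subsection{Short chains}
Let $\omega$ be as in Theorem \ref{converse} and put $\alpha(t)=1/\omega(t-3)$. A \emph{chain} is a finite sequence $(z_i)$ in $X$ with $d(z_i,z_{i+1})\le1$. Its \emph{weight} is $\sum\alpha(r(z_i))$. Let $\Gamma^\ve(x)$ be generated by the $\gamma\in\Gamma$ for which a chain of weight at most $\ve$ joins $x$ to $\gamma x$.

\begin{prop}\label{chains}
If there is $\ve>0$ such that $\Gamma^\ve(x)$ is elementary for all $x\in X$, then $O$ is geometrically finite.
\end{prop}

\begin{proof}
We use two consequences of Gromov hyperbolicity, for an ideal point $\xi$.
\begin{enumerate}
\item[(i)] If the end points of a sequence of geodesics do not accumulate at $\xi$, then the geodesics do not.
\item[(ii)] Suppose that $d(x_0,z_n)\to\infty$ and $d(y_n,z_n)\le d(y_n,x_0)$. Then $y_n\to\xi$ if and only if $z_n\to\xi$.
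\end{enumerate}
For (ii), note that the Gromov product of $y_n$ and $z_n$ at $x_0$ is at least $d(x_0,z_n)/2$.

In Steps 1 and 2, let $c$ be a ray from $x_0$ to a point $\xi\in\Lambda$ with $r(c(t))=t$ for all $t$. Choose integers $j_1\le j_2\le\dots$ with $j_k\ge k$ and $\sum_{j\ge j_k}\alpha(j-k)\le\ve/10$. Put $x=c(j_1)$ and $G=\Gamma^\ve(x)$.

\emph{Step 1. Every sequence in $\Gamma x_0$ converging to $\xi$ has a subsequence $(q_k)$ such that $d(q_k,x_0)-d(q_k,h_kx_0)\to\infty$ for suitable $h_k\in G$.}

Choose $q_k$ so close to $\xi$ that the segment $c_k$ from $x_0$ to $q_k$ is longer than $2j_k$ and $d(c_k(t),c(t))\le1/2$ on $[0,2j_k]$. The continuous function $t-r(c_k(t))$ is non-decreasing, is at most $1/2$ on $[0,2j_k]$, and exceeds $k$ at the end of $c_k$. It therefore equals $k$ at some $t_k>2j_k$. Put $y_k=c_k(t_k)$, so that $r(y_k)=t_k-k>j_k$. Let $c_k'$ be the segment from a nearest orbit point $g_kx_0$ to $y_k$. Then $r(c'_k(t))=t$. Consider the chain
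\[x,\ c_k(j_1),\ c_k(j_1+1),\dots,c_k(\lfloor t_k\rfloor),\ y_k,\ c_k'(\lfloor r(y_k)\rfloor),\dots,c_k'(j_1)=:x_k.\]
We have $r(c_k(j))\ge j-1$ for $j\le j_k$ and $r(c_k(j))\ge j-k$ for $j_k<j\le t_k$. These two groups of points, the points on $c_k'$, the point $x$, and the point $y_k$ each contribute at most $\ve/10$. Hence the weight is at most $\ve/2$.

The points $g_k^{-1}x_k$ lie on the sphere of radius $j_1$ about $x_0$. Pass to a subsequence along which their mutual distances are at most $1$, and fix an index $l$ in it. Put $h_k=g_kg_l^{-1}$, so that $d(x_k,h_kx_l)\le1$. The $k$-th chain, followed by the $h_k$-translate of the reversed $l$-th chain, joins $x$ to $h_kx$ and has weight at most $\ve$. Thus $h_k\in G$. Finally,
\[d(q_k,h_kx_0)\le d(q_k,y_k)+r(y_k)+d(x_0,g_lx_0)=d(q_k,x_0)-k+d(x_0,g_lx_0).\]

\emph{Step 2. $G$ is parabolic with fixed point $\xi$, and $\Lambda\setminus\{\xi\}\subseteq GQ$ for a compact set $Q\subseteq X_c\setminus\{\xi\}$. In particular, $\xi$ is bounded parabolic.}

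Since $\xi\in\Lambda$, Step 1 and (ii) give $h_k\in G$ with $h_kx_0\to\xi$. If $G$ were loxodromic, $\xi$ would be an end of its axis, and $r$ would be bounded on $c$. Hence $G$ is parabolic with limit set $\{\xi\}$. Let $Q$ be the closure in $X_c$ of
\[\{q\in\Gamma x_0\mid d(q,x_0)=d(q,Gx_0)\}.\]
By Step 1, $\xi\notin Q$. The group $G$ acts properly discontinuously on $X_c\setminus\{\xi\}$, so $GQ$ is closed there. It contains $\Gamma x_0$ and hence $\Lambda\setminus\{\xi\}$.

\emph{Step 3. Every non-conical $\eta\in\Lambda$ is bounded parabolic.}

Let $\sigma$ be the ray from $x_0$ to $\eta$; then $r(\sigma(t))\to\infty$. Choose $\gamma_n\in\Gamma$ such that $y_n=\gamma_n\sigma(n)$ satisfies $d(y_n,x_0)=r(y_n)$. Along a subsequence, $y_n$ converges to an ideal point $\xi$, and the ray $c$ from $x_0$ to $\xi$ satisfies $r(c(t))=t$. The ends of $\gamma_n\sigma$ lie in the closed set $\Gamma x_0\cup\Lambda$, so $\xi\in\Lambda$ by (i). Let $G$ and $Q$ be as in Step 2. It suffices to show that $\gamma_n\eta=\xi$ for some $n$.

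Otherwise there are $h_n\in G$ such that the rays $\sigma_n=h_n\gamma_n\sigma$ end in $Q$. If $\sigma_n(0)\to\xi$ along a subsequence, then visibility gives $t_n\to\infty$ with $\sigma_n(t_n)$ bounded. This is impossible, because $r(\sigma_n(t_n))=r(\sigma(t_n))\to\infty$. By (i), the points $h_ny_n$ therefore do not accumulate at $\xi$. As $hy_n\to\xi$ for each fixed $h\in G$, the sequence $(h_n)$ takes no value infinitely often, and so $h_nx_0\to\xi$. But
\[d(h_ny_n,h_nx_0)=r(y_n)\le d(h_ny_n,x_0),\]
and (ii) gives $h_ny_n\to\xi$, a contradiction.
\end{proof}

\begin{lem}\label{weights}
If $O$ is not geometrically finite, there is $C$ with the following property. For each compact $K\subseteq O$, there is a non-zero $\rho\ge0$ in $C^\infty_c(O\setminus K)$ such that
\[\int_Xf^2\rho\le C\int_X\omega(r)^2|\nabla f|^2\rho\quad\text{for all real $f\in C^\infty_c(X)$.}\]
\end{lem}

\begin{proof}
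Let $N$ be as in Lemma \ref{tits} and $0<\ve\le1/(2N)$. By Proposition \ref{chains}, some $\Gamma^\ve(x)$ is non-elementary. Finitely many of its defining generators already generate a non-elementary group. By Lemma \ref{tits} and concatenation of translated chains, there are a basis $g,h$ of a free subgroup and a chain $(z_i)$ through $x,gx,hx$ of weight at most $2N\ve\le1$. Put $\alpha_i=\alpha(r(z_i))$ and, with the weights (a),
\[\rho=\sum_{\gamma\in\Gamma}\sum_i\alpha_ik_{\gamma z_i}.\]
Since $\alpha_i\le2N\ve$, the support of $\rho$ misses $K$ if $\ve$ is small.

Use the notation of Lemma \ref{poin} and put $J_\gamma=\sum_i\alpha_i^{-1}e(\gamma z_i)$. On the support of $k_{\gamma z_i}$, we have $\omega(r)\ge1/\alpha_i$. Hence $\sum J_\gamma\le\int\omega(r)^2|\nabla f|^2\rho$. Since $\sum\alpha_i\le1$, the values of $F$ along the chain $(\gamma z_i)$ differ by at most
\[C\sum_ie(\gamma z_i)^{1/2}\le CJ_\gamma^{1/2}.\]
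Joining $\gamma$ to $\gamma g$ and $\gamma h$ turns $\Gamma$ into a forest of $4$-regular trees. By their spectral gap,
\[\sum_\gamma F(\gamma x)^2\le C\sum_\gamma\sum_{s=g,h}|F(\gamma sx)-F(\gamma x)|^2\le C\sum_\gamma J_\gamma.\]
Therefore
\[\int f^2\rho\le C\sum_{\gamma,i}\alpha_i\big(F(\gamma z_i)^2+e(\gamma z_i)\big)
\le C\sum_\gamma\big(F(\gamma x)^2+J_\gamma\big)\le C\sum_\gamma J_\gamma.\qedhere\]
\end{proof}

\subsection{From quadratic forms to operators of order one}

\begin{lem}\label{linear}
Let $g'$ be a complete metric on $O$, $\mu$ a smooth positive measure, and $V_0\colon O\to[0,1]$ smooth. Put
\[q(f)=\int(|df|_{g'}^2+V_0f^2)\,d\mu.\]
Assume that $q(f)\ge\delta\int f^2d\mu$ for all real $f\in C^\infty_c(X)$, where $0<\delta\le1$. Assume also that $q(f_n)/\int f_n^2d\mu\to0$ for some $f_n\in C^\infty_c(O)$ with disjoint supports. Then there is an essentially self-adjoint operator $A$ of order one with $|\sigma_A(\beta)|=|\beta|_{g'}$ for all covectors $\beta$ and $0\in\spec_{\ess}(A,O)\setminus\spec(A,X)$.
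\end{lem}

\begin{proof}
Give the bundle of forms the fibre metric of $g'$, multiplied by the density of $\mu$ with respect to the given volume of $O$. Let $\mathcal D=d+d^*$ for the resulting $L^2$-product. Let $V$ act as $V_0$ on functions and as the identity on forms of positive degree. On pairs of forms, put
\[A(u,v)=(Vu+\mathcal Dv,\ \mathcal Du-v).\]
This operator is elliptic and formally self-adjoint, and its symbol is as stated. It is essentially self-adjoint by the argument in \eqref{esa}, with cutoff functions whose $g'$-gradients tend to zero.

Over $O$, we have $\|A(f_n,0)\|^2\le q(f_n)$, so $0\in\spec_{\ess}(A,O)$. Over $X$, the identity $\|\mathcal Du\|^2=\|du\|^2+\|d^*u\|^2$ gives $\|\mathcal Du\|^2+\la Vu,u\ra\ge\delta\|u\|^2$. Suppose that $A(u_n,v_n)\to0$ for compactly supported pairs of norm one. Then
\[\la Vu_n,u_n\ra+\|v_n\|^2=\re\la A(u_n,v_n),(u_n,-v_n)\ra\to0.\]
Thus $v_n\to0$, then $\mathcal Du_n\to0$, and then $u_n\to0$, a contradiction.
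\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Choose $\rho_n$ as in Lemma \ref{weights}, with supports in $\{a_n\le r\le b_n\}$, where $a_{n+1}>b_n+5$. Choose a smooth $w$ with $0<w\le\omega(r)$, with $w\ge\omega(r)/2$ on these supports, and with $w\le1$ on the shells $\{b_n+2\le r\le b_n+3\}$. Let $g'$ be $w^{-2}$ times the metric of $O$. It is complete because of the shells.

Let $f_n$ be smooth, supported in $\{a_n-1<r<b_n+1\}$, and equal to $1$ near $\supp\rho_n$. For numbers $t_n>0$, let $\mu$ have density $\rho=1+\sum t_n\rho_n$, and put $V_0=1/\rho$. Over $X$, Lemma \ref{weights} gives
\[q(f)\ge\int f^2+\sum_nt_n\int w^2|\nabla f|^2\rho_n\ge\delta\int f^2d\mu.\]
Over $O$, the number $q(f_n)=\int(w^2|\nabla f_n|^2+f_n^2)$ does not depend on the $t_j$, whereas $\int f_n^2d\mu\ge t_n\int\rho_n$. If the $t_n$ grow fast enough, Lemma \ref{linear} yields the required operator. The last assertion follows from Theorem \ref{main} and the choice $\omega(t)=1+t^2$ for $t\ge0$.
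\end{proof}

\section{Operators of bounded speed}\label{secbdd}

For a finitely supported measure $\mu=\sum c_i\delta_{p(x_i)}$ on $O$, define the measure $\tilde\mu=\sum_i\sum_{\gamma\in\Gamma}c_i\delta_{\gamma x_i}$ on $X$.

\begin{lem}\label{folner}
Assume (2) of Theorem \ref{bounded}. For each $R>0$, there is a compact $K\subseteq O$ such that every finitely supported $\mu\ne0$ on $O\setminus K$ admits a non-empty finite set $Y\subseteq\supp\tilde\mu$ with $\tilde\mu(U_R(Y))\le2\tilde\mu(Y)$.
\end{lem}

\begin{proof}
Suppose that $\mu$ admits no such set. The constants below do not depend on $\mu$. Use the weights (b) and put $\phi^2=\int k_z\,d\tilde\mu(z)$. The first two derivatives of $k_z$ are bounded by $Ck_z$, and orbits grow at most like $e^{(m-1)bt}$. Hence $\phi$ is a positive $C^2$-function on $O$, and $V_\mu=-\Delta\phi/\phi$ satisfies $|V_\mu|\le C_0$. For compactly supported real Lipschitz functions $f$ on $O$ or $X$,
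\begin{equation}\label{ground}
\int\big(|\nabla(f\phi)|^2+V_\mu f^2\phi^2\big)=\int|\nabla f|^2\phi^2.
\end{equation}

For real $f\in C^\infty_c(X)$ and $z\in\supp\tilde\mu$, let $F^+(z)$ be the maximum of $|F|$ on $B(z,R)\cap\supp\tilde\mu$. Our assumption, applied to the sets $\{|F|>t\}\cap\supp\tilde\mu$, gives $\|F^+\|\ge\sqrt2\|F\|$ in $L^2(\tilde\mu)$. By Lemma \ref{poin}, $F^+\le|F|+Ce^{1/2}$. Hence $\int F^2d\tilde\mu\le C\int e\,d\tilde\mu$, and
\[\int_Xf^2\phi^2\le C\int(F^2+e)\,d\tilde\mu\le C\int_X|\nabla f|^2\phi^2.\]
By \eqref{ground}, $\lambda_0(\Delta+V_\mu,X)\ge\delta$ for some $\delta>0$ independent of $\mu$.

On $O$, let $d_\mu$ be the distance to $\supp\mu$. Unfolding gives $\int_O\phi^2\le C\mu(O)$ and $\int_{d_\mu<1}\phi^2\ge c\mu(O)$. For $L\ge2$, the function $\max\{0,1-d_\mu/L\}\phi$ therefore has Rayleigh quotient at most $C/L^2$ for $\Delta+V_\mu$, by \eqref{ground}.

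If the lemma fails, then for any $L\ge2$ there are such measures $\mu_n$, $n\ge1$, for which the sets $\{d_{\mu_n}\le4L\}$ are disjoint and eventually leave every compact set. Let $V$ equal $V_{\mu_n}$ on $\{d_{\mu_n}\le L\}$ and $C_0+\delta$ outside $\bigcup\{d_{\mu_n}<2L\}$, and interpolate continuously by convex combinations. The test functions above give $\lambda_{\ess}(\Delta+V,O)\le C/L^2$.

Choose Lipschitz functions $\chi_n$, $n\ge0$, with $\sum\chi_n^2=1$ and $\sum|\nabla\chi_n|^2\le C/L^2$, such that, for $n\ge1$, $\chi_n=1$ on $\{d_{\mu_n}\le2L\}$ and $\chi_n=0$ on $\{d_{\mu_n}\ge3L\}$. Then $V\ge V_{\mu_n}$ on $\supp\chi_n$ for $n\ge1$, and $V\ge\delta$ on $\supp\chi_0$. Summing \eqref{ims} over the lifts of the $\chi_n$ gives $\lambda_0(\Delta+V,X)\ge\delta-C/L^2$. For large $L$, a smooth uniform approximation of $V$ contradicts (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
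The implication (1)$\Rightarrow$(2) is clear.

(2)$\Rightarrow$(3). If $\Gamma_R(x)$ is non-elementary, Lemma \ref{tits} gives a basis $g,h$ of a free group which moves $x$ by less than $NR$. Let $\mu=\delta_{p(x)}$, let $Y\subseteq\Gamma x$ be finite and non-empty, and put $T=\{\gamma\mid\gamma x\in Y\}$. Counting neighbors in a $4$-regular forest, we get
\[\tilde\mu(U_{NR}(Y))\ge|T\{1,g^{\pm1},h^{\pm1}\}|\ge3|T|=3\tilde\mu(Y).\]
By Lemma \ref{folner}, $p(x)$ lies in a compact set depending only on $R$. Thus $O$ is elementary at infinity.

As a hyperbolic space of bounded growth, $X$ has finite asymptotic dimension \cite{Ro}. That is, there is $n$ such that, for each $R$, $X$ is covered by $n$ families of sets of diameter at most $S=S(R)$, where different sets in one family have distance at least $2R$. Let $K,\mu,Y$ be as in Lemma \ref{folner}. One family covers at least the fraction $1/n$ of $\tilde\mu(Y)$, and the $R$-neighborhoods of its members are disjoint. Hence one member meets $Y$ in a non-empty set $Y'$ with $\tilde\mu(U_R(Y'))\le2n\tilde\mu(Y')$.

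Put $\Phi(p(x))=|\{\gamma\mid\gamma x\in Y'\}|$, and let $\Phi^+(y)$ be the maximum of $\Phi$ on $B(y,R)$. Then $\Phi^+(p(x))\le|\{\gamma\mid\gamma x\in U_R(Y')\}|$, so that $\int\Phi^+d\mu\le2n\int\Phi\,d\mu$. Therefore some non-empty level set $Y_1=\{\Phi>t\}\subseteq p(Y')$ satisfies $\mu(U_R(Y_1))\le2n\mu(Y_1)$.

Repeat this with the restriction of $\mu$ to $O\setminus U_R(Y_1)$, and continue until no mass is left. We obtain sets $Y_j$ of diameter at most $S$ and mutual distance at least $R$ with $\sum\mu(Y_j)\ge\mu(O)/(2n)$. An arbitrary finitely supported measure has at least half of its mass on $K$ or at least half outside $K$. After enlarging $S$ to at least the diameter of $K$, we get property A with $c=1/(4n)$.

(3)$\Rightarrow$(1). Let $(u_n)$ be a Weyl sequence for $\lambda$ over $O$, and fix $R$. Cut $\supp u_n$ into finitely many Borel sets of diameter less than $1$, and concentrate the mass $\int|u_n|^2$ of each at one of its points. Property A gives sets $Y_j\subseteq\supp u_n$ of diameter at most $S(R)$ and mutual distance at least $2R+8$ whose union $Y$ satisfies $\|u_n\|^2_{U_1(Y)}\ge c$.

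Let $\psi\colon O\to[0,1]$ be $1/R$-Lipschitz, equal to $1$ on $U_2(Y)$ and to $0$ outside $U_{R+2}(Y)$. Then $\|\hat\psi u_n\|^2\ge c$, and $U_1(\supp\hat\psi)$ lies in the disjoint union of the $U_{R+4}(Y_j)$. Each of these lies in a ball of radius $S(R)+R+4$ centered in $\supp u_n$, and so is elementary for $n\ge n(R)$. Let $R\to\infty$ along a diagonal sequence and apply Proposition \ref{key}.
\end{proof}

\section{Operators of critical speed}\label{seccrit}

Let $O=\R\times\Sigma$ be as in Theorem \ref{sharp}. Then $r-|t|$ is bounded.

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Let $g'=dt^2+g_\Sigma$, let $\mu$ be its volume, and $V_0=0$. The bottom of the spectrum of the product $\R\times H^2$ is $1/4$, while slowly varying functions of $t$ have small Rayleigh quotients on $\R\times\Sigma$. Thus Lemma \ref{linear} applies, and $|\beta|_{g'}\le\cosh(t)|\beta|$.
\end{proof}

For the second assertion, we couple highly excited states of long thin boxes. Take a $\pi_1$-injective pair of pants in $\Sigma$. In it, choose smooth embedded arcs $c_1,c_2$ whose intersection consists of three disjoint subarcs $I_1,I_2,I_3$, traversed in the same direction, and whose union is a deformation retract of the pair of pants. (The arcs run together, pass the first hole on different sides, run together again, pass the second hole on different sides, and end together.) Let $\mathcal T$ be the graph whose vertices are the lifts of the $c_i$ to $H^2$ and whose edges are the lifts of the $I_l$. It is a $3$-regular forest, so its adjacency operator has norm $2\sqrt2<3$.

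For large $T$, put $w=e^{-2T}$. Let $S_i$ be the open strip of width $w$ to the left of $c_i$, and $D_i=(T,T+\sqrt w)\times S_i$. Let $D^l\subseteq D_1\cap D_2$ be the part lying over the interior of $I_l$.

\begin{lem}\label{box}
There are $\delta,c_0>0$ such that, for all large $T$ and $i=1,2$, the Dirichlet Laplacian of $D_i$ has a simple eigenvalue of size at most $Ce^{2T}$ at distance more than $\delta$ from the rest of its spectrum. The corresponding real unit eigenfunctions satisfy $\int_{D^l}|\phi_1\phi_2|>c_0$ for $l=1,2,3$.
\end{lem}

\begin{proof}
Let $\ve>0$ be small and $w\le\ve^2$. The constants $c,C$ do not depend on $\ve$ or $w$. In Fermi coordinates $(s,z)\in(0,w)\times(0,\ell_i)$, the metric of $S_i$ is $ds^2+J^2dz^2$, where $J$ is a fixed smooth function with $J(0,z)=1$. Multiplication by $J^{1/2}$ transforms $\Delta_{S_i}-\pi^2/w^2$ into
\[L=-\partial_s^2-\partial_zJ^{-2}\partial_z+U-\pi^2/w^2,\qquad|U|\le C.\]
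Let $L_0=-\partial_s^2-\partial_z^2-\pi^2/w^2$, with Dirichlet conditions, and $N=wL_0+1$. Since $L_0\ge-\partial_z^2$, we have, in the sense of forms,
\begin{equation}\label{pert}
|\la(L-L_0)u,v\ra|\le C\la Nu,u\ra^{1/2}\la Nv,v\ra^{1/2}.
\end{equation}

Let $j=\lceil\ve/w\rceil$. The first $j+1$ eigenvalues of $L_0$ are the $(n\pi/\ell_i)^2$, $n\le j+1$. The $j$-th is at distance at least $c\ve/w$ from its neighbors and has the unit eigenfunction
\[e_0=2(w\ell_i)^{-1/2}\sin(\pi s/w)\sin(j\pi z/\ell_i).\]
By \eqref{pert} and min-max, these eigenvalues move by at most $C\ve^2/w$ when we pass to $L$. So the $j$-th eigenvalue $\kappa\le C\ve^2/w^2$ of $L$ is simple. It has distance at least $c\ve/w$ from all eigenvalues of $L$ and $L_0$ of index other than $j$.

Let $e$ be its real unit eigenfunction, $e^\perp$ the part orthogonal to $e_0$, and $q=\la|L_0-\kappa|e^\perp,e^\perp\ra$. We have $\la Ne,e\ra\le C\ve^2/w$. On the orthogonal complement of $e_0$,
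\[N\le w|L_0-\kappa|+w\kappa+1\le C\ve|L_0-\kappa|.\]
Testing $(L-\kappa)e=0$ against $\operatorname{sign}(L_0-\kappa)e^\perp$ and using \eqref{pert}, we get $q\le C(\ve^2/w)^{1/2}(\ve q)^{1/2}$. Hence $q\le C\ve^3/w$ and $\|e^\perp\|\le C\ve$.

For large $j$ and either $i$, the last factor of $e_0$ has modulus at least $1/2$ on three fifths of each $I_l$. The modulus of the product of the two functions $e_0$ thus has integral at least $c$ over the part of the strips along $I_l$. For small $\ve$, the same follows for the two eigenfunctions of $\Delta_{S_1}$ and $\Delta_{S_2}$.

After multiplication by $\cosh t$, the Laplacian of $D_i$ separates into the Dirichlet operators $-\partial_t^2+1+\tau\cosh^{-2}t$ on $(T,T+\sqrt w)$. Here $\tau$ runs through the eigenvalues of $\Delta_{S_i}$. Call their eigenvalues $\lambda_1(\tau)<\lambda_2(\tau)<\dots$, and put $\tau_*=\pi^2/w^2+\kappa$. Since $w\le\cosh^{-2}t\le4w$, the difference quotients of each $\lambda_n$ lie in $[w,4w]$. Hence $|\lambda_1(\tau)-\lambda_1(\tau_*)|\ge c\ve$ for $\tau\ne\tau_*$, and $\lambda_1(\tau_*)\le C/w$.

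The function $\tau_*\cosh^{-2}t$ varies by at most $Cw^{-1/2}$ on the interval, whereas the first gap of $-\partial_t^2$ is $3\pi^2/w$. All $\tau$ satisfy $\tau\ge\tau_*-C\ve^2/w^2$. Therefore
\[\lambda_2(\tau)\ge\lambda_1(\tau_*)+(3\pi^2-C\ve^2)/w-Cw^{-1/2}.\]
For the same reason, the unit ground state for $\tau_*$ is within $C\sqrt w$ of that of $-\partial_t^2$, for both $i$. Thus $\lambda_1(\tau_*)$ has all the asserted properties, once $\ve$ is fixed small enough and $T$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Take $T_n=5n$ for $n\ge n_0$, with $n_0$ large, and write $D_{n,i}$ and $D^l_n$ for the sets above. Let $B_i\subseteq\Sigma$ be a smooth disc containing $c_i$ in its interior, and let $Z_{n,i}$ be the interior of $[T_n-1,T_n+1]\times B_i$.

By translating fixed functions in $t$, choose smooth $\vf_i,\eta_i\colon O\to[0,1]$ as follows. The function $\vf_i$ is supported in $\bigcup_nZ_{n,i}$, the function $\eta_i$ equals $1$ near $\supp(1-\vf_i)$, and $\supp\eta_i$ misses the closures of the $D_{n,i}$. Their gradients and Laplacians are bounded. Let $M$ be large; the constants below do not depend on it.

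\emph{Step 1: the potentials.} Let $\beta\ge0$ be smooth with zero set $\overline{D_{n,i}}$. As $s\to\infty$, the Dirichlet eigenvalues of $\Delta+s\beta$ on $Z_{n,i}$ converge to those of the Lipschitz domain $D_{n,i}$, and so do the eigenfunctions of simple eigenvalues. This follows from monotone convergence of forms and Rellich's theorem. Taking $s$ large for each $n$ and subtracting the perturbed eigenvalue, we obtain $V_i\in C^\infty(O)$ with these properties:
\begin{itemize}
\item $V_i\ge-Ce^{2r}$ everywhere, and $V_i\ge M$ on $\supp\eta_i$;
\item on $Z_{n,i}$, the operator $A_i=\Delta+V_i$ has the simple Dirichlet eigenvalue $0$ and no other eigenvalue in $[-\delta,\delta]$;
\item the real unit eigenfunctions satisfy $\int_{D^l_n}|\phi_{n,1}\phi_{n,2}|>c_0$.
\end{itemize}

In Steps 2 and 3, we work over $O$ or $X$ and drop the index $i$ from $\vf,\eta$. Over $X$, the cylinders $Z_{n,i}$ are replaced by their disjoint isometric lifts.

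\emph{Step 2: $A_i$ is essentially self-adjoint.} We use the classical argument with a sequence of shells. Let $u\in L^2$ solve $A_iu=\pm\sqrt{-1}\,u$. Since $V_i$ is bounded for bounded $t$, \eqref{ims} and completeness show that $\nabla u$ is square integrable for bounded $t$. As $V_i\ge0$ on $\{T_n+1\le|t|\le T_n+4\}$, they also give
\[\int_{T_n+2\le|t|\le T_n+3}|\nabla u|^2\le C\int_{|t|\ge T_n}|u|^2\to0.\]
Test the equation against $\chi_n(t)u$, where $\chi_n$ drops from $1$ to $0$ on $T_n+2\le|t|\le T_n+3$. The imaginary part gives $\int\chi_n|u|^2\to0$, so $u=0$.

\emph{Step 3: decoupling.} Let $u$ be smooth with compact support, or one of the eigenfunctions $\phi$ on its cylinder. Put $\|u\|_*=\|u\|+\|A_iu\|$. Formula \eqref{ims} with $\zeta=\eta$ gives $M\|\eta u\|^2\le C\|u\|_*^2$. With $\zeta=\eta^2$, it then gives $\|\nabla(\eta^2u)\|^2\le CM^{-1/2}\|u\|_*^2$. Hence
\begin{equation}\label{barrier}
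\|(1-\vf)u\|+\|[A_i,\vf]u\|\le CM^{-1/4}\|u\|_*.
\end{equation}
The functions $\vf\phi$, one for each cylinder, have disjoint supports. Let $P_i$ be the orthogonal projection onto their closed span. It preserves $C^\infty_c$, and $\|A_iP_i\|\le CM^{-1/4}$ by \eqref{barrier}.

If $u\in C^\infty_c$ and $P_iu=0$, then $\vf u$ is orthogonal to all $\phi$, so $\|A_i(\vf u)\|\ge\delta\|\vf u\|$. By \eqref{barrier}, $\|A_iu\|\ge\delta\|u\|/2$ for large $M$. Therefore the self-adjoint operator $H_i=(1-P_i)A_i(1-P_i)$ has kernel $\im P_i$ and no further spectrum in $[-\delta/4,\delta/4]$. Moreover, $\|A_i-H_i\|\le CM^{-1/4}$.

\emph{Step 4: coupling.} Let $e_{n,i}=\vf_i\phi_{n,i}/\|\vf_i\phi_{n,i}\|$. Choose a real smooth $W$ on $O$, supported in $\bigcup D^l_n$, with $|W|\le1/c_0$ and $\int_{D^l_n}We_{n,1}e_{n,2}=1$ for all $n,l$. For small $\theta>0$, take $M=\theta^{-8}$ and put
\[A=(A_1\oplus A_2)+\theta\mathcal W,\qquad\mathcal W=\begin{pmatrix}0&W\\W&0\end{pmatrix}.\]
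This Schr\"odinger operator is essentially self-adjoint, and its potential is at least $-Ce^{2r}$. Let $P=P_1\oplus P_2$. Over $O$, the operator $P\mathcal WP$ on $\im P$ is an infinite direct sum of copies of $\left(\begin{smallmatrix}0&3\\3&0\end{smallmatrix}\right)$. Over $X$, it is a direct sum of copies of the adjacency operator of $\mathcal T$.

Put $B=A-(H_1\oplus H_2)$, so that $\|B-\theta\mathcal W\|\le C\theta^2$. Let $P'$ be the spectral projection of $A$ for $(-\delta/8,\delta/8)$. The resolvent integral gives $\|P'-P\|\le C\theta$. Thus $P'(PP'P)^{-1/2}$ maps $\im P$ unitarily onto $\im P'$. We have $PP'AP=PP'BP$, which is within $C\theta^2$ of $\theta P\mathcal WP$. Hence the restriction of $A$ to $\im P'$ is unitarily equivalent to an operator within $C\theta^2$ of $\theta P\mathcal WP$.

Consequently, $\spec_{\ess}(A,O)$ contains a point within $C\theta^2$ of $3\theta$. On the other hand, all points of $\spec(A,X)$ in $(-\delta/8,\delta/8)$ have modulus at most $2\sqrt2\,\theta+C\theta^2$. For small $\theta$, this proves the assertion.
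\end{proof}

\end{document}
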